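# Kobayashi–Hitchin correspondence for tame harmonic bundles of infinite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact Kähler manifold and $D$ a simple normal crossing divisor. We prove the Kobayashi–Hitchin correspondence for filtered local systems on $(X,D)$ whose fibres are Hilbert modules over a finite von Neumann algebra. The weights may have continuous spectrum, and the local monodromies are arbitrary. We assume a gap condition, which is vacuous in finite rank and cannot be omitted in general. The Bogomolov–Gieseker inequality holds without it.

Keywords: harmonic bundle, filtered local system, von Neumann algebra. MSC: 53C07, 58E20, 46L10.

## 1 Introduction

### 1.1 Main results

On a smooth projective variety, Mochizuki [M1, Theorem 1.1] proved that a regular filtered $\lambda$-flat bundle has an adapted pluri-harmonic metric if and only if it is polystable with trivial characteristic numbers. That paper treats $\lambda\neq0$, where the statement is equivalent to one about filtered local systems [M1, Section 6]. We remove the finiteness of the rank from that statement, as well as the projectivity.

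Let $(X,\omega)$ be a connected compact Kähler manifold of dimension $n$, with a simple normal crossing divisor $D=\bigcup D_i$. Put $U=X-D$, and fix a finite symmetric generating set $\Sigma$ of $\Gamma=\pi_1(U)$. Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and put $\|x\|_2=\tau(x^*x)^{1/2}$. A *local system* $L$ over $M$ is a homomorphism $\rho:\Gamma\to M^\times$. Ordinary local systems are the case $M=M_r(\mathbb C)$. The remaining terms are defined in Section 2.

#### 1.1.1 Kobayashi–Hitchin correspondence

For a projection $p\in M$, put $m(p)=\min(\tau(p),1-\tau(p))$. We say that $L$ *has a gap* if there is $0<\delta_0\le1/2$ such that
$$\sum_{\gamma\in\Sigma}\|(1-p)\rho(\gamma)p\|_2^2\ge\delta_0\,m(p)\qquad\text{whenever } m(p)<\delta_0. \tag{1.1}$$
The condition does not involve the filtrations. In rank $r\geq 2$ it holds with $\delta_0=1/r$.

**Theorem 1.1** (Theorem 6.4, Propositions 7.1 and 7.3). *Let $L_*$ be a filtered local system over $M$ on $(X,D)$, and suppose that $L$ has a gap. The following are equivalent.*

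1. *$L_*$ is polystable, and $\deg L_*=\int_X\operatorname{par-ch}_2(L_*)\,\omega^{n-2}=0$.*
2. *$L$ has a pluri-harmonic metric adapted to the filtrations.*

*Two such metrics differ by a flat self-adjoint operator whose spectral decomposition splits the filtrations. For stable $L_*$ they are proportional. The uniqueness statement and the implication (2)⇒(1) do not need the gap.*

Conditions on $\operatorname{par-ch}_2$ are omitted when $n=1$. The literal extension of [M1] to infinite rank is false:

**Proposition 1.2** (Subsection 8.3). *There is a stable filtered local system over the hyperfinite $\mathrm{II}_1$ factor, with all weights zero, which has no adapted pluri-harmonic metric.*

**Example 1.3.** Let $G$ be a quotient of $\Gamma$ which is not inner amenable, for instance a non-abelian free group. Then $\ell^2(G)$, over the group von Neumann algebra, has a gap. The gap persists under small norm perturbations of $\rho$, and if some generators already satisfy (1.1), the others may be arbitrary.

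On $\mathbb P^1-\{0,1,\infty\}$, filter $\ell^2(\Gamma)$ at each puncture by a bounded real Borel function of the local monodromy. Theorem 1.1 applies whenever the means of the three functions add up to zero. External tensor products give examples with continuous weights in every dimension.

#### 1.1.2 Bogomolov–Gieseker inequality

**Theorem 1.4** (Corollary 5.6). *Every semistable filtered local system over $M$ satisfies*
$$\int_X\operatorname{par-ch}_2(L_*)\,\omega^{n-2}\le\frac12\int_X\operatorname{par-c}_1(L_*)^2\,\omega^{n-2}.$$

The rank does not appear because $\tau(1)=1$.

**Remark 1.5** (Earlier work). In finite rank, the case $D=\emptyset$ is due to Corlette [Co], curves to Simpson [S2], and zero weights to Jost–Zuo [JZ] and Mochizuki [M2]. After [M1], Mochizuki treated wild singularities on projective varieties [M3]. Jiang and Li [JL] proved the tame Higgs case on compact Kähler manifolds.

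For more general non-positively curved targets, there are the finite energy theory of Korevaar–Schoen [KS1, KS2] and the infinite energy results of [DM, BDDM, DeM]. The latter correspond to zero weights. I know of no earlier correspondence for filtered local systems of Hilbert modules.

In infinite rank our metrics are operators with square integrable logarithm, and we do not claim that they are bounded. We do not treat infinite rank Higgs bundles or wild singularities.

### 1.2 Methods and difficulty

#### 1.2.1 Difficulty

The proof in [M1] perturbs the weights along the weight filtrations of the residues, and then restricts to ample curves. Here there is no Jordan decomposition, $X$ may contain no curves, and bounded sets of metrics are not compact. Moreover, a divergent sequence of metrics need not produce an invariant submodule.

#### 1.2.2 Calibration and convergence

We regard a filtration as a point at infinity of the space of metrics, as in [KLM]. The corresponding Busemann functions calibrate the energy near $D$. This refines the subtraction of the logarithmic divergence used in [JZ, DM]. A rough model metric then suffices to compute the boundary term of the Siu–Sampson formula (Section 5).

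We obtain almost pluri-harmonic metrics on large domains. If they diverge, their distance functions converge to a plurisubharmonic function, which yields a destabilizing subobject over an ultrapower of $M$ (Section 6). The gap lets us pass from $M$ to its ultrapower (Section 3), and a convex projection brings the solution back.

## 2 Preliminary

We assume $D\ne\emptyset$ until Section 8. We put $\alpha^c=-\alpha\circ J$ for $1$-forms, and $d^cf=(df)^c$. Let $\sigma_i$ be the canonical section of $\mathcal O(D_i)$, with a metric such that $t_i:=-\log|\sigma_i|\ge0$. Then $dd^ct_i$ extends to a smooth form in $2\pi[D_i]$. Put $\nu_i=\int_{D_i}\omega^{n-1}$.

Fix small tubular neighbourhoods $N_i$ of $D_i$. Fix finitely many *charts* $\{|z_j|<2\}$ whose unit polydiscs cover $X$. In each chart $D=\bigcup_{i\in I}\{z_i=0\}$, and the chart lies in $N_i$ for $i\in I$. We write $w_i=-\log z_i=s_i+\sqrt{-1}\theta_i$, and $z''$ for the other coordinates. An estimate holds *on sectors* if it holds on the universal cover for bounded $\theta$. A map is *log-Lipschitz* if it is Lipschitz in $(w,z'')$ on the unit polydiscs.

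### 2.1 Filtered local systems of Hilbert modules

The algebra $M$ is the endomorphism algebra of the right module $H=L^2(M)$. Submodules are always closed and are identified with projections, so that $\dim=\tau$. They form a modular lattice, on which the invertible operators affiliated with $M$ act preserving dimension [Lü]. A *direct sum* is meant in this lattice, so its idempotents are affiliated operators.

For $n(x,r)=\tau(1_{(r,\infty)}(|x|))$ we have the Weyl inequalities [FK]:
$$n(xy,rr')\le n(x,r)+n(y,r'),\qquad n(x+y,r+r')\le n(x,r)+n(y,r').$$

A *filtration* $F$ is an increasing right-continuous family of submodules $F_a$, equal to $0$ for $a\ll0$ and to $H$ for $a\gg0$. It is the spectral family of a bounded self-adjoint operator $X_F$. The weights are multiplied by $t>0$ in $tF$. Put
$$\operatorname{wt}(F|W)=\int a\,d\dim(F_a\wedge W),\qquad \operatorname{wt}F=\tau(X_F).$$
For two filtrations, $\dim(F_a\wedge G_b)$ is the distribution function of a probability measure on $\mathbb R^2$. Let $\langle F,G\rangle$ be the integral of $ab$, and put $|F|^2=\langle F,F\rangle$. If $\operatorname{wt}F=0$, then
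$$\langle F,G\rangle=-\int\operatorname{wt}(F|G_b)\,db. \tag{2.1}$$

A *filtered local system* $L_*$ has, on each $N_i\setminus D$, a filtration $F^i$ by sub-local systems. For a sub-local system $W$, put
$$\operatorname{par-c}_1(W)=-\sum\operatorname{wt}(F^i|W)[D_i],\qquad\deg W=-\sum\nu_i\operatorname{wt}(F^i|W).$$
The functions $b_{ij}=\langle F^i,F^j\rangle$ are locally constant on $N_i\cap N_j$. Following [M1, Section 6], put
$$Q=2\int_X\operatorname{par-ch}_2(L_*)\,\omega^{n-2}:=\sum_i|F^i|^2\int_X[D_i]^2\omega^{n-2}+\sum_{i\ne j}\sum_{Z}b_{ij}(Z)\int_Z\omega^{n-2},$$
where $Z$ runs through the components of $D_i\cap D_j$.

Stability and semistability are defined by the slope $\deg W/\dim W$. We call $L_*$ *polystable* if it is semistable and every proper sub-local system of the same slope has a complementary sub-local system of the same slope. The degrees of direct summands add up exactly when the filtrations split, and then $Q$ is additive too.

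We call $L_*$ *normalized* if $\operatorname{wt}F^i=0$ for all $i$ and the Fuglede–Kadison character $\gamma\mapsto\tau(\log|\rho(\gamma)|)$ vanishes. We can normalize by shifting the weights and twisting by a positive character. This preserves stability and the gap, and replaces $\operatorname{par-ch}_2$ by $\operatorname{par-ch}_2-\frac12\operatorname{par-c}_1^2$.

Fix a free ultrafilter $\mathfrak u$ on $\mathbb N$. The tracial ultrapower $M^{\mathfrak u}$ consists of the bounded sequences in $M$, modulo those with $\lim_{\mathfrak u}\|x_k\|_2=0$. The inclusion $M\subset M^{\mathfrak u}$ gives a filtered local system $L^{\mathfrak u}_*$. Projections lift to sequences of projections, so (1.1) passes to $L^{\mathfrak u}$.

### 2.2 The space of metrics

Let $\mathcal G$ be the group of invertible affiliated operators $g$ with $\log|g|\in L^2(M)$. Put
$$\mathcal P=\{g^*g\mid g\in\mathcal G\},\qquad d(g^*g,k^*k)=\|\log|kg^{-1}|\|_2,\qquad o=1.$$
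We use the following facts [AL, BHL].

- $\mathcal P$ is a complete CAT(0) space, on which $\mathcal G$ acts transitively by isometries.
- $X\mapsto e^{2X}$ is a homeomorphism from the self-adjoint part of $L^2(M)$ onto $\mathcal P$. It sends lines through $0$ to geodesics, and its inverse is $1$-Lipschitz.
- The *bounded* metrics $\mathcal P\cap M^\times$ are dense. On them, $d$ comes from the Riemannian metric $\frac12\|h^{-1/2}\,\delta h\,h^{-1/2}\|_2$.

We have $\mathcal P=Y\times\mathbb R$, where $Y=\{\tau(\log h)=0\}$. If $L_*$ is normalized, $\Gamma$ preserves $Y$. Put $\operatorname{disp}(y)=\max_{\gamma\in\Sigma}d(y,\gamma y)$. As in any CAT(0) space,
$$|d^2(z,y)-d^2(z,y')-d^2(z',y)+d^2(z',y')|\le2\,d(z,z')\,d(y,y'). \tag{2.2}$$

For $h=g^*g$, put $h[F]=g^*e^{2X_{gF}}g$. Then $t\mapsto h[tF]$ is a geodesic ray of speed $|F|$. For bounded $h$, the $h$-orthogonal idempotent onto $F_a$ is $(F_ahF_a)^{-1}F_ah$. Hence $h[tF]$ depends smoothly on $(h,t)$ in operator norm. We put
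$$B_F(y)=\lim_{t\to\infty}\frac{t^2|F|^2-d^2(y,o[tF])}{2t}.$$
This is $-|F|$ times the Busemann function. The convergence is uniform on bounded sets, and $B_F$ is concave and $|F|$-Lipschitz.

**Lemma 2.1.** *The map $h\mapsto h[F]$ is $1$-Lipschitz. Moreover $\lim_{s\to\infty}B_F(y[sG])/s=\langle F,G\rangle$, and*
$$B_F(y[sG])\ge B_F(y)+s\langle F,G\rangle, \tag{2.3}$$
$$d^2(z,y[sF])\le d^2(z,y)-2s\bigl(B_F(z)-B_F(y)\bigr)+s^2|F|^2. \tag{2.4}$$

*Proof.* Rounding the weights by at most $\eta$ moves $h[tF]$ by at most $t\eta$. So we may assume that there are finitely many weights.

For $g,g'\in\mathcal G$, the operator $k=g'g^{-1}$ is block triangular from $gF$ to $g'F$. The blocks of $e^{tX_{g'F}}ke^{-tX_{gF}}$ are those of $k$ multiplied by numbers at most $1$, and the same holds for the inverse. By the Weyl inequalities, $d(h[tF],h'[tF])$ is bounded. Being convex, it is non-increasing.

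Two chains in a modular lattice generate a distributive lattice. So there is a direct sum decomposition splitting both $F$ and $G$. Equivalently, there are commuting self-adjoint $A,A'\in M$ and an injective $g\in M$ carrying their spectral filtrations to $F$ and $G$. Then
$$e^{tX_F}e^{-tX_G}=(e^{tX_F}ge^{-tA})\,e^{t(A-A')}\,(e^{tX_G}ge^{-tA'})^{-1}.$$
The two operators in parentheses converge in norm to their block diagonal parts, which are injective. By the Weyl inequalities, $t^{-1}\log|e^{tX_F}e^{-tX_G}|$ converges in distribution to $A-A'$. It is uniformly bounded, so
$$t^{-2}d^2(o[tF],o[tG])\longrightarrow|F|^2+|G|^2-2\langle F,G\rangle.$$
Thus $\langle F,G\rangle$ is $|F||G|$ times the cosine of the Tits angle, which is the asymptotic slope of $B_F$ [KLM, Section 3]. Concavity gives (2.3). The convexity of $s\mapsto d^2(z,y[sF])-s^2|F|^2$ gives (2.4). ∎

In particular, two rays $h[tF]$ and $h'[tG]$ stay at distance $o(t)$ only if $F=G$.

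### 2.3 Pluri-harmonic metrics

A *metric* of $L$ is an equivariant map $\widetilde U\to\mathcal P$. It is *smooth* if it has bounded values and is smooth in operator norm. It is *harmonic* if it locally minimizes energy. It is *pluri-harmonic* if it is locally Lipschitz and its pull-back to every holomorphic disc is harmonic.

A metric $h$ is *adapted* if, near each smooth point of $D$ lying on $D_i$,
$$d(h,o[s_iF^i])=o(s_i)\quad\text{uniformly on sectors.}$$

We use the following facts about maps to complete CAT(0) spaces [KS1, Fu].

- A locally Lipschitz map $u$ has a pull-back tensor $\pi_u\ge0$, with trace $|du|^2$.
- The Dirichlet problem has a unique solution. The interior Lipschitz constant of a harmonic map is at most a constant times the square root of its energy.
- For harmonic $u,v$, the function $d(u,v)$ is subharmonic, and $\Delta d^2(u,y)\ge2|du|^2$.
- A convex Lipschitz function of a harmonic map is subharmonic.

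We regard $du$ as any vector valued $1$-form whose Gram tensor is $\pi_u$, for instance $\pi_u^{1/2}$. Put $T_u=\langle du\wedge d^cu\rangle$.

**Lemma 2.2.** *A pluri-harmonic map $u$ is harmonic for the Euclidean metric of any holomorphic coordinates, and $T_u$ is closed.*

*Proof.* By Fubini's theorem, $u$ minimizes $\int\pi_u(Z,\bar Z)$ for every constant $(1,0)$-vector $Z$. This gives the first claim. Vary $u$ by diffeomorphisms of the domain, and polarize in $Z$. We obtain
$$\partial_a\pi_{c\bar b}-\partial_c\pi_{a\bar b}=-\partial_{\bar b}\pi_{ac}$$
as distributions. The left side is antisymmetric in $a,c$ and the right side is symmetric, so both vanish. ∎

### 2.4 Multivalued plurisubharmonic functions

**Lemma 2.3.** *Let $\kappa_i\in\mathbb R$.*

*(a) If $\sum\kappa_i[D_i]=0$, there is a pluri-harmonic function $g$ on $\widetilde U$, with arbitrarily prescribed additive periods, such that $g-\sum\kappa_it_i$ is bounded on sectors.*

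*(b) Let $g$ be plurisubharmonic on $\widetilde U$ with additive periods. Suppose $g\le\kappa_is_i+o(s_i)$ on sectors at the smooth points of $D$. Then $\sum\nu_i\kappa_i\ge0$. If equality holds, $g$ is pluri-harmonic and $\sum\kappa_i[D_i]=0$. If all periods and all $\kappa_i$ vanish, $g$ is constant.*

*Proof.* (a) If $\sum a_i[D_i]=0$, the $dd^c$-lemma gives a pluri-harmonic function $f_a$ on $U$, equal to $\sum a_it_i$ plus a smooth function. By the Gysin sequence, each class in $H^1(U,\mathbb R)$ is the sum of some $d^cf_a$ and a harmonic form on $X$. Take a primitive of this sum and add $f_\kappa$.

(b) Apply (a) with zero slopes to get $g_1$ with the periods of $g$. Then $g-g_1-\sum\kappa_it_i$ is quasi-plurisubharmonic on $U$ and at most $o(s_i)$. It extends across the smooth part of $D$, and then across codimension two. So $dd^cg$ extends to a positive current in $2\pi\sum\kappa_i[D_i]$. All the claims follow. ∎

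## 3 Stability and divergent sequences of metrics

We write $\gamma$ for $\rho(\gamma)$. By choosing a lift of each $N_i\setminus D$, we regard $F^i$ as a filtration of $H$. Put $B_i=B_{F^i}$.

### 3.1 Escaping sequences

Let $X$ be an affiliated self-adjoint operator. Put $p_t=1_{(-\infty,t]}(X)$ and $N(s)=\sum_{\gamma\in\Sigma}n(e^X\gamma e^{-X},e^s)$. On a submodule of $p_t$ of codimension at most $N(s)$, we have $\|e^X\gamma v\|\le e^{s+t}\|v\|$. Hence, for $\gamma\in\Sigma$ and $s>0$,
$$\|(1-p_{t+2s})\gamma p_t\|_2^2\le CN(s)+e^{-2s}m(p_t). \tag{3.1}$$
If $X\in L^2$, then $N(s)\le C\operatorname{disp}(e^{2X})^2/s^2$.

Consider a sequence $y_k=e^{2a_kG_k}$ with $\|G_k\|_2=1$. We call it *escaping* if $a_k\to\infty$ and $\operatorname{disp}(y_k)=o(a_k)$. We call it *tight* if the $G_k^2$ are uniformly integrable.

**Lemma 3.1.** *If $L$ has a gap, every escaping sequence is tight. Moreover, an invertible positive affiliated operator $y$ with $\gamma^*y\gamma\le Cy$ for $\gamma\in\Sigma$ belongs to $\mathcal P$.*

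*Proof.* By (1.1) and (3.1), for large $s$ and $m(p_t)<\delta_0$, we have
$$m(p_t)\le C\bigl(\tau(p_{t+2s}-p_t)+N(s)\bigr).$$
Put $\sigma(t)=\tau(1-p_t)+\tau(p_{-t})$, and apply this at $t$ and at $-t-2s$. We get a constant $q<1$ such that
$$\sigma(t+2s)\le q\,\sigma(t)+CN(s)\qquad\text{if }\sigma(t)<\delta_0.$$
For $X=\frac12\log y$, the function $N(s)$ vanishes for large $s$. So $\sigma$ decays exponentially, which proves the second claim.

For $X=a_kG_k$, take $s=\eta t$, where $q'=(1+2\eta)^2q<1$. Put $I_k(x)=a_k^{-2}\int_{a_kx}^\infty\sigma(t)\,t\,dt$. For $x>\delta_0^{-1/2}$ we obtain $I_k((1+2\eta)x)\le q'I_k(x)+o(1)$. Iteration gives $\lim_{x\to\infty}\limsup_kI_k(x)=0$. ∎

For an escaping sequence, put
$$\beta(y)=\lim_{\mathfrak u}\frac{d^2(y_k,o)-d^2(y_k,y)}{2a_k},\qquad\kappa_i=\lim_{s\to\infty}\frac{\beta(o[sF^i])}s .$$
The function $\beta$ is concave and $1$-Lipschitz. By (2.2), $\beta\circ\gamma-\beta$ is constant. By (2.4), $\lim_{\mathfrak u}B_i(y_k)/a_k\le\kappa_i$.

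**Lemma 3.2.** *Let $L_*$ be normalized, and let $y_k\in Y$ be escaping and tight. Then $G=(G_k)\in L^2(M^{\mathfrak u})$ is not a scalar. Its spectral submodules $G_{\le b}$ are sub-local systems of $L^{\mathfrak u}$, and*
$$\sum\nu_i\kappa_i\le\int\deg G_{\le b}\,db.$$

*Proof.* Tightness gives $\|G\|_2=1$ and $\tau(G)=0$. Invariance follows from (3.1), with $t=a_kb$ and $s=a_k\eta$, on letting $k\to\infty$ and then $\eta\to0$.

Truncate $G_k$ at $\pm r$ to obtain $G'_k$, and define $\beta'$ using $e^{2a_kG_k'}$. By (2.2), $|\beta-\beta'|\le\|G-G'\|_2\,d(\cdot,o)$. The function
$$t\mapsto d^2(e^{2tG'_k},y)-d^2(e^{2tG'_k},o)$$
is convex. Compare its difference quotients on $[0,t]$ and $[0,a_k]$, take the limit in $k$, and let $t\to\infty$. For bounded $y$ this gives $\beta'(y)\le B_{G'}(y)$, the right side being computed over $M^{\mathfrak u}$. By Lemma 2.1,
$$\kappa_i\le\langle F^i,G'\rangle+|F^i|\,\|G-G'\|_2 .$$
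Now use (2.1) and let $r\to\infty$. ∎

**Lemma 3.3.** *Let $L_*$ be normalized and semistable. For every $\eta>0$, we have on $Y$*
$$\sum\nu_iB_i(y)\le\eta\bigl(d(y,o)+\operatorname{disp}(y)^2\bigr)+C_\eta. \tag{3.2}$$
*Moreover, $L^{\mathfrak u}_*$ is semistable.*

*Proof.* We use the direction of steepest descent (compare [KM, CL]). The function $\psi=\eta\operatorname{disp}^2-\sum\nu_iB_i$ is convex and continuous. Suppose that
$$\liminf_{d(y,o)\to\infty}\psi(y)/d(y,o)=-a<0,$$
and let $e^{2a_kG_k}$ realize this limit.

For fixed $t$, we have $\psi\le\psi(o)-at+o(1)$ at $e^{2tG_k}$, at $e^{2tG_l}$, and hence at their midpoint. If $t$ is large, the definition of $a$ forces the midpoint to have distance at least $(1-\eta')t$ from $o$, with $\eta'$ arbitrarily small. The CAT(0) inequality then shows that $G_k$ is Cauchy in $L^2(M)$.

On the limit ray, $\psi\le\psi(o)-at$. Hence $\operatorname{disp}=O(\sqrt t)$ and $\sum\nu_iB_i\ge at-C$ there. By Lemma 3.2, some $G_{\le b}\in M$ has positive degree. This contradiction proves (3.2).

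Both sides of (3.2) commute with ultralimits, so it holds for bounded metrics over $M^{\mathfrak u}$. Let $W\subset L^{\mathfrak u}$ be a sub-local system, and let $G$ be the filtration with $X_G=\dim W-W$. Along $o[tG]$ the displacement is bounded, while $\sum\nu_iB_i\ge t\deg W$ by (2.1) and (2.3). Thus $\deg W\le0$. ∎

### 3.2 Polystability over the ultrapower

A sub-local system $V$ is itself a filtered local system, over the corresponding corner algebra with normalized trace.

**Proposition 3.4.** *Let $L_*$ be polystable of degree zero, with a gap. Then $L_*^{\mathfrak u}$ is a finite direct sum of sub-local systems $V_j$ of degree zero, with the following properties.*

1. *$V_j^{\mathfrak u}$ is stable.*
2. *Orthogonal sums of metrics of the $V_j$ are metrics of $L^{\mathfrak u}$.*
3. *Every escaping sequence for $V_j$ is tight.*

*Proof.* Let $\mathcal Z$ be the set of sub-local systems of $L^{\mathfrak u}$ of degree zero. It is a lattice, because $L_*^{\mathfrak u}$ is semistable and
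$$\deg(W\wedge W')+\deg(W\vee W')\ge\deg W+\deg W'.$$
It is closed under decreasing limits, and its non-zero elements have dimension at least $\delta_0$. So each non-zero element contains a minimal one. The join $S$ of all minimal elements is a finite direct sum $\bigoplus V_j$ of minimal elements.

Define $\deg_lp$ by replacing $\dim(F^i_a\wedge p)$ with $\tau((pF_a^ip)^l)$ in the formula
$$\deg p=\sum\nu_i\Bigl(\int_{-\infty}^{r}\dim(F^i_a\wedge p)\,da-r\,\tau(p)\Bigr)\qquad(r\gg0).$$
Then $\deg_lp$ decreases to $\deg p$. The function
$$\varphi(p)=\sum_{\gamma\in\Sigma}\|(1-p)\gamma p\|_2+\sum_l2^{-l}\max(0,-\deg_lp)$$
commutes with ultralimits, and its zero set in $M^{\mathfrak u}$ is $\mathcal Z$.

Write $V_j=(V_{j,k})$. By minimality, for each $\eta>0$ there is $\eta'>0$ such that the following holds for $\mathfrak u$-almost all $k$:
$$\varphi(p)\ge\eta'\quad\text{for all }p\le V_{j,k}\text{ with }\eta\le\tau(p)\le\tau(V_{j,k})-\eta. \tag{3.3}$$
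This uniform bound passes to a further ultrapower, which proves (1).

Next we show that $S=(S_k)$ lies in $M$. Otherwise there is $\eta>0$ such that $\{l\mid\|S_l-S_k\|_2\ge\eta\}\in\mathfrak u$ for every $k$. Countably many members of $\mathfrak u$ express (3.3), the convergence $\varphi(V_{j,l})\to0$, and the convergence of the joint moments of the $V_{j,l}$ and $S_l$. Choose $l(k)$ in the first $k$ of these sets, with $\|S_{l(k)}-S_k\|_2\ge\eta$.

The $(V_{j,l(k)})_k$ are again minimal elements of $\mathcal Z$. Their join $(S_{l(k)})_k$ is contained in $S$, has the same dimension, and differs from $S$. This is impossible, so $S\in M$. By polystability, $S$ has a complement of degree zero. That complement contains no minimal element, so $S=L^{\mathfrak u}$.

Let $e_j$ be the idempotents of the decomposition, and put $y=\sum e_j^*e_j$. Since $e_j$ commutes with $\Gamma$, we have $\gamma^*y\gamma\le\|\gamma\|^2y$. By Lemma 3.1, $\log y$ is square integrable. This metric makes the $V_j$ orthogonal, and restricts to their original metrics. This proves (2).

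Extend an escaping sequence for $V_j$ by $y$ on the other summands. The result is escaping for $L^{\mathfrak u}$, hence tight. By the Weyl inequalities, tightness is unchanged when the base point $o$ is replaced by $y$. This proves (3). ∎

## 4 Smooth harmonic metrics

### 4.1 The Dirichlet problem

For a smooth metric $h$ and a connection $\mathbb D$, put $\Psi=\frac12h^{-1}\mathbb Dh$ and $\mathcal K(h)=\operatorname{div}\Psi$. For a flat connection, $\mathcal K$ is the tension field. Results related to the next one are in [Do] for finite rank, and in [Le] for flat hermitian metrics with values in a $C^*$-algebra.

**Proposition 4.1.** *Consider a local system over $M$ on a compact connected Riemannian manifold with non-empty smooth boundary. For any smooth metric $h_0$, there is a smooth metric $h$ with $\mathcal K(h)=0$ and $h=h_0$ on the boundary.*

*Proof.* Join an $h_0$-unitary connection to the flat one by a segment $\mathbb D_\sigma$. We solve $\mathcal K_\sigma(h)=0$, starting from the solution $h_0$ at $\sigma=0$. The principal part is the scalar Laplacian. So Schauder theory applies in operator norm, as one sees by pairing with linear functionals.

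*Uniform bound.* Put $N=\log\|h^{1/2}h_0^{-1/2}\|$. In a radial gauge at a point $x_0$, write $h_0=e^{2Z_0}$ and $h=ge^{2Z}g$, where $g>0$ is constant and $Z(x_0)=Z_0(x_0)=0$. Choose a state $\phi$ with $\phi(g)=\|g\|$.

By the three lines theorem, $\log\|e^{tZ}ge^{-tZ_0}\|$ is convex in $t$. It dominates $\log|\phi(e^{tZ}ge^{-tZ_0})|$, with equality at $t=0$. Hence $N\ge N(x_0)+\phi(Z-Z_0)$. In the barrier sense, this gives
$$\Delta N\ge-\|\mathcal K_\sigma(h)\|_h-\|\mathcal K_\sigma(h_0)\|_{h_0}. \tag{4.1}$$
The same holds with $h$ and $h_0$ exchanged, and the argument works in any unital $C^*$-algebra. The maximum principle bounds $h^{\pm1}$.

*Gradient bound.* Suppose that $\sup\|\Psi\|$ is unbounded along a sequence of solutions. Rescale at the maximum points so that the maximum is $1$. The rescaled solutions are locally bounded in $C^{2,\alpha}$, up to the boundary. Take their ultralimit in the $C^*$-ultrapower of $M$.

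The limit is a non-constant solution with $h^{\pm1}$ bounded. It is defined on Euclidean space, or on a half-space with constant boundary value. By (4.1), two such solutions on a half-space coincide if they agree on its boundary. This excludes the second case. In the first case it makes the solution invariant under every reflection, which is also a contradiction.

*Linearization.* For a variation $2hZ$ of a solution, with $\nabla=\mathbb D_\sigma+\Psi$, the linearized operator is
$$\mathcal JZ=\sum_a\bigl(\nabla_a\nabla_aZ-[\Psi_a,[\Psi_a,Z]]\bigr).$$
Let $\lambda$ be the top of the spectrum of $Z$, attained by a state $\phi$. Then
$$\phi([\Psi_a,[\Psi_a,Z]])=2\phi(\Psi_a(\lambda-Z)\Psi_a)\ge0.$$
So, for zero boundary values, the maximum principle gives $\sup\|Z\|\le C\sup\|(\mathcal J-r)Z\|$ for all $r\ge0$. For large $r$, the usual parametrix inverts $\mathcal J-r$. By the method of continuity, $\mathcal J$ is invertible, with a uniform bound on its inverse.

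The implicit function theorem therefore continues the solution in steps of uniform length up to $\sigma=1$. ∎

**Corollary 4.2.** *A harmonic map from a Euclidean ball to $\mathcal P$, with Lipschitz boundary values, is a uniform limit of smooth harmonic maps. If $u$ is smooth and $v$ is harmonic on such a ball, then $\Delta d(u,v)\ge-|\mathcal K(u)|$.*

*Proof.* By convexity along geodesic homotopies, a smooth solution $h$ of $\mathcal K(h)=0$ minimizes energy among smooth maps. Its image lies in a set $\{e^{-r}\le y\le e^r\}$. This set is closed, and is convex both geodesically and linearly. On it, $d$ is equivalent to the $L^2$-distance.

Any competitor can be projected to this set without increasing its energy. It can then be interpolated linearly with $h$ near the boundary and mollified, with convergence of the energy. So $h$ minimizes among all maps.

Now approximate the given boundary values uniformly by smooth ones, and use Proposition 4.1 and the maximum principle. The last inequality is the usual second variation inequality when $v$ is smooth, and it passes to the limit. ∎

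### 4.2 The Siu–Sampson formula

For a smooth metric $u$ on a Kähler manifold, let $\Phi(u)=d_\nabla d^cu$ be the $(1,1)$-part of its Hessian. The tension of its restriction to a holomorphic disc is the restriction of $\Phi(u)$. If $u$ is harmonic and $n\ge2$, then
$$dd^cT_u\wedge\omega^{n-2}\ge c_n|\Phi(u)|^2\operatorname{dvol},\qquad c_n>0. \tag{4.2}$$
This is the formula of [Si, Sa]. The left side is $-\langle\Phi\wedge\Phi\rangle\wedge\omega^{n-2}$, with $\Phi$ primitive, plus a positive multiple of $\sum_{a,b}\|[\Psi^{1,0}_a,\Psi^{1,0}_b]\|_2^2$. The calculation uses only the positivity and cyclicity of the trace, so it holds for $\tau$.

## 5 A model metric and some consequences

In this section $L_*$ is normalized, and metrics take values in $Y$.

### 5.1 Construction

Let $\gamma_i$ be the isometry corresponding to $\theta_i\mapsto\theta_i+2\pi$. It is central in the image of $\pi_1(N_i\setminus D)$. Put $2\pi\ell_i=\lim_{l\to\infty} d(\gamma_i^lo,o)/l$.

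If $\ell_i>0$, the orbit $\gamma_i^lo$ follows a geodesic ray up to an error $o(l)$, by [KM]. Parametrize this ray with speed $\ell_i$, and define $A_i$ from it as $B_F$ was defined from $o[tF]$. If $\ell_i=0$, put $A_i=0$. Then $A_i$ is $\ell_i$-Lipschitz, and $A_i\circ\gamma_i=A_i+2\pi\ell_i^2$.

The group $\pi_1(N_i\setminus D)$ changes $A_i$ and $B_i$ by constants. So, for a metric $v$, the forms $dA_i(v)$ and $dB_i(v)$ are defined on $N_i\setminus D$.

**Lemma 5.1.** *For each $\delta>0$ there is a smooth log-Lipschitz metric $u_0$ with the following properties. In a chart with $I=\{i_1<\dots<i_k\}$,*
$$|\partial_{s_i}u_0|\le|F^i|+C_\delta e^{-s_i},\qquad|\partial_{\theta_i}u_0|\le\ell_i+\delta+C_\delta e^{-s_i}.$$
*On sectors, $u_0$ is at distance at most $C_\delta$ from $o[s_{i_1}F^{i_1}]\cdots[s_{i_k}F^{i_k}]$.*

*Proof.* Let $y$ be the barycentre of the points $\prod_{i\in I}\gamma_i^{m_i}o$ with $0\le m_i<l$. The barycentre is $1$-Lipschitz for the $L^1$-Wasserstein distance [St]. Hence $d(y,\gamma_iy)\le d(o,\gamma_i^lo)/l$. Take $l$ large, and move $y$ slightly to a bounded metric.

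For a point $z$, consider the broken geodesic through the $\gamma_i^mz$. Parametrize it by $\theta_i$, at almost constant speed, with short pauses at the vertices $\theta_i=2\pi m$. This operation on $z$ is $1$-Lipschitz and commutes with all the $\gamma_j$. Applying the operations successively to $y$, we get a smooth equivariant map $y(\theta)$ with $|\partial_{\theta_i}y|\le\ell_i+\delta$.

By Lemma 2.1, $y(\theta)[t_{i_1}F^{i_1}]\cdots[t_{i_k}F^{i_k}]$ satisfies the estimates, and the maps from two charts are at bounded distance. The estimates are preserved by changes of chart. They are also preserved by geodesic interpolation with cut-off functions which are smooth on $X$. So we can glue. ∎

### 5.2 Calibration of the energy

Fix a small $\epsilon>0$, and let $R$ be large. Put $t=\sum t_i$. On $\Omega=\{t\le3R\}$ we use the Kähler form
$$\omega_R=\omega+\frac{\epsilon}{2R}\sum dd^c(t_i^2).$$
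It converges to $\omega$ on compact subsets of $U$. In a chart it is uniformly equivalent to $\sum_{i\in I}\mu(s_i)\,ds_i\wedge d\theta_i$ plus the Euclidean form in $z''$, where $\mu(s)=e^{-2s}+\epsilon/R$. Constants $C$ are independent of $\epsilon$ and $R$. The symbol $o(\cdot)$ refers to $R\to\infty$ with $\epsilon$ fixed.

Call $i$ *deep* at a point if $s_i\ge\sqrt R$. The set where $k$ given indices are deep has volume $O(\epsilon^k)$. We also have
$$\int_\Omega|dt_i|^2\le CR,\qquad\int_\Omega|dt_i|^2|dt_j|^2\le CR^2\ \ (i\ne j),\qquad\int_{s_i\le\sqrt R}\mu(s_i)^{-1}\le C\sqrt R. \tag{5.1}$$
For deep $i$, we have $\nabla t_i=(R/\epsilon)\partial_{s_i}$, and this complex direction is orthogonal to the other coordinate directions up to a change of those directions by bounded multiples of $\partial_{s_i},\partial_{\theta_i}$. Both statements hold up to errors $O(e^{-\sqrt R/2})$. In particular, $\langle dt_i,dt_j\rangle$ and $\langle dt_i,d^ct_j\rangle$ have $L^1$-norm $o(R)$ for $i\ne j$.

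Let $\hat t_i$ be a smooth function of $t_i$, supported in $N_i$ and equal to $t_i$ near $D_i$. Then $\Theta_i=dd^c\hat t_i$ is a smooth form in $2\pi[D_i]$, and
$$4\pi^2Q=\sum_{i,j}\int_Xb_{ij}\,\Theta_i\wedge\Theta_j\wedge\omega^{n-2}. \tag{5.2}$$

For a locally Lipschitz metric $v$, define the *excess*
$$\mathcal E(v)=\int_\Omega\Bigl(|dv|^2-2\sum_i\langle dB_i(v),d\hat t_i\rangle-2\sum_i\langle dA_i(v),d^c\hat t_i\rangle+\sum_i(|F^i|^2+\ell_i^2)|d\hat t_i|^2\Bigr).$$
By the Lipschitz bounds, $dB_i(v)=\langle p_i,dv\rangle$ and $dA_i(v)=\langle q_i,dv\rangle$, for measurable vectors with $|p_i|\le|F^i|$ and $|q_i|\le\ell_i$. Put $P(v)=\sum(p_i\,d\hat t_i+q_i\,d^c\hat t_i)$. Expanding the square gives, uniformly in $v$,
$$\|dv-P(v)\|_{L^2}^2\le\mathcal E(v)+o(R). \tag{5.3}$$

On a coordinate disc in the direction $i$, put
$$\mathcal E_i(v)=\int_0^{4R}\!\!\int_0^{2\pi}\bigl(|\partial_sv|^2+|\partial_\theta v|^2-2\partial_sB_i(v)-2\partial_\theta A_i(v)+|F^i|^2+\ell_i^2\bigr)\,d\theta\,ds.$$
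The integrand is non-negative. Call the disc *good* if its other coordinates satisfy $s_j\le4R$ and at most one of them is deep.

**Lemma 5.2.** *Let $v$ be log-Lipschitz and independent of $R$. Suppose that $\mathcal E_i(v)\le CR$ on all discs, and $\mathcal E_i(v)\le C\epsilon^2R$ on good discs. Then $\mathcal E(v)\le C\epsilon^2R$ for large $R$.*

*Proof.* Decompose the tangent space into the deep directions and their orthogonal complement. A deep direction contributes $R/\epsilon$ times the integrand of $\mathcal E_i$, up to a negligible error. The other terms are at most $C_v(1+\sum\mu(s_j)^{-1})$, summed over the non-deep $j$. They contribute $o(R)$ by (5.1). The discs which are not good have transverse measure $O(\epsilon^2)$. ∎

From now on, $u_0$ is the model metric with $\delta=\epsilon^2$. By Lemmas 2.1 and 5.1, the following holds on sectors where all $s_j\le4R$:
$$-C_\delta\le B_i(u_0)-\sum_{j\in I}b_{ij}s_j\le\begin{cases}o(R)&\text{if at most one index is deep,}\\ CR&\text{in general.}\end{cases} \tag{5.4}$$

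**Lemma 5.3.** *For large $R$, we have $\mathcal E(u_0)\le C\epsilon^2R$.*

*Proof.* The mean of $\partial_\theta A_i(u_0)$ on a circle is $\ell_i^2$. On a good disc, use the lower bound in (5.4) at $s_i=4R$ and the upper bound at $s_i=0$. This gives $\int_0^{4R}\partial_sB_i(u_0)\,ds\ge4R|F^i|^2-o(R)$. With Lemma 5.1, the hypotheses of Lemma 5.2 follow. ∎

### 5.3 A formula for the characteristic number

Let $n\ge2$. Put $\chi=\chi_0(t/R)$, where $\chi_0\ge0$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\Omega'=\{R\le t\le2R\}$, which has volume $O(\epsilon)$.

**Proposition 5.4.** *Suppose that $\mathcal E(v)\le C\epsilon^2R$ and $\int_{\Omega'}d(v,u_0)\le C\epsilon^2R$. Then, for large $R$,*
$$\int dd^c\chi\wedge T_v\wedge\omega_R^{n-2}=-4\pi^2Q+O(\sqrt\epsilon).$$

*Proof.* Consider the symmetric form $q(\alpha,\alpha')=\int dd^c\chi\wedge\langle\alpha\wedge\alpha'^c\rangle\wedge\omega_R^{n-2}$. We have
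$$\pm dd^c\chi\le C\Bigl(\frac\omega R+\sum\frac{dt_i\wedge d^ct_i}{R^2}\Bigr)\le\frac{C\omega_R}{\epsilon R}.$$
Let $q_+$ be the positive form obtained by using the middle expression on $\Omega'$ in place of $dd^c\chi$. Write $P=P(v)$. By (5.1), $q_+(P,P)\le C$. By (5.3), $q_+(dv-P,dv-P)\le C\epsilon$. The Cauchy–Schwarz inequality gives
$$q(dv,dv)=q(dv,P)+O(\sqrt\epsilon),\qquad q(dv,P)=\sum_i\bigl(q(dB_i(v),d\hat t_i)+q(dA_i(v),d^c\hat t_i)\bigr).$$
By Stokes' theorem, the terms with $A_i$ vanish, and
$$q(dB_i(v),d\hat t_i)=\int dB_i(v)\wedge d^c\chi\wedge\Theta_i\wedge\omega_R^{n-2}.$$

Let $2\pi m_{ij}$ be the period of $dB_i(v)$ around $D_j$. It is locally constant on $N_i\cap N_j$ and independent of $v$. Locally, $B_i(v)=\sum_j(b_{ij}s_j+m_{ij}\theta_j)+f$, with $f$ single-valued. Two such functions $f$ differ by a smooth function. Gluing them by a partition of unity, we obtain near $\operatorname{supp}\Theta_i$
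$$dB_i(v)=\sum_j(b_{ij}\,d\hat t_j+m_{ij}\,d^c\hat t_j)+\alpha_i+df_i,$$
where $\alpha_i$ is smooth across $D$ and independent of $v$.

The form $\alpha_i$ contributes $o(1)$, since $|d\chi|\le C(\epsilon R)^{-1/2}$. By (5.4) and the hypothesis, $\int_{\Omega'}|f_i|\le C\epsilon^2R$. After integration by parts, $df_i$ therefore contributes $O(\epsilon)$. By symmetry and Stokes' theorem, the sum contributes
$$-\sum_j\int\chi\,b_{ij}\,\Theta_j\wedge\Theta_i\wedge\omega_R^{n-2}.$$
Outside a large fixed compact set the volume is $O(\epsilon)$, and on that set $\omega_R\to\omega$. We conclude by (5.2). ∎

### 5.4 Bogomolov–Gieseker inequality

Let $u$ be the smooth harmonic metric on $(\Omega,\omega_R)$ with the boundary values of $u_0$. It takes values in $Y$, since $\tau(\log u)$ is harmonic. Put $f=d(u,u_0)$, extended by zero outside $\Omega$.

**Proposition 5.5.** *If $L_*$ is semistable, then $\mathcal E(u)$ and $\|df\|_{L^2}^2$ are at most $C\epsilon^2R$ for large $R$.*

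*Proof.* Put $W=\|df\|^2+\mathcal E(u)+\epsilon^2R$. By (5.3), $W\ge\|df\|^2+\|du-P(u)\|^2$.

The second variation along the geodesic homotopy gives $\|df\|^2\le\|du_0\|^2-\|du\|^2$. The forms $d^c\hat t_i$ are co-closed. So integration by parts and Lemma 5.3 give
$$W\le C\epsilon^2R+2\mathcal B,\qquad\mathcal B=\sum_i\int_\Omega\bigl(B_i(u)-B_i(u_0)\bigr)\Delta\hat t_i .$$
The functions $\Delta\hat t_i$ are uniformly bounded.

In a chart, $f^2\le4R\int|\partial_{s_i}f|^2ds_i$. Integrate over the remaining variables, with the weights $\mu(s_j)$ for $j\ne i$. This gives
$$\int\sup_{s_i}f\le C\sqrt{RW},\qquad\int_{s_i\ge S}f\le C(\epsilon+e^{-S})\sqrt{RW}. \tag{5.5}$$
Let $K$ be the compact set where all $t_i\le-\log\epsilon$. Its complement contributes at most $C\epsilon\sqrt{RW}$ to $\mathcal B$.

On any fixed compact set, the energy of $u$ is at most $2W+O(1)$. Put $y=u(x_0)$ for a fixed $x_0\in\widetilde U$. By the interior Lipschitz estimate, $\operatorname{disp}(y)$ is at most $C_\epsilon(1+\sqrt W)$, and so is $d(u,y)$ on a fixed compact lift of $K$. By (5.5),
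$$d(y,o)\le C\sqrt{RW}+C_\epsilon(1+\sqrt W).$$
Also $\int_K\Delta\hat t_i=c\,\nu_i+O(\epsilon)$, where $c=2\pi/(n-1)!$. Hence
$$\mathcal B\le c\sum\nu_iB_i(y)+C\epsilon\sqrt{RW}+C_\epsilon(1+\sqrt W).$$
Apply (3.2), with $\eta$ small in terms of $\epsilon$. We obtain $\mathcal B\le W/8+C\epsilon\sqrt{RW}+C_\epsilon$. Therefore $W\le C\epsilon^2R$. ∎

**Corollary 5.6.** *If $L_*$ is semistable and $n\ge2$, then for large $R$*
$$c_n\int_{t\le R}|\Phi(u)|^2\le-4\pi^2Q+C\sqrt\epsilon.$$
*In particular $Q\le0$, which is Theorem 1.4.*

*Proof.* By Proposition 5.5 and (5.5), $u$ satisfies the hypotheses of Proposition 5.4. Multiply (4.2) by $\chi$ and integrate. ∎

## 6 The existence of a pluri-harmonic metric

### 6.1 An estimate on a punctured disc

We drop the index $i$, and write $\langle\cdot\rangle_s$ for the mean over $\theta\in[0,2\pi]$ at height $s$. Let $y(\theta)$ be a smooth equivariant curve of speed at most $\ell+\delta$, where $\delta\le1$. Put $v=y(\theta)[sF]$.

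**Lemma 6.1.** *Let $u$ be a smooth or harmonic metric on $[0,S]\times S^1$, and put $\varkappa=\iint|\mathcal K(u)|\,ds\,d\theta$, with $\varkappa=0$ in the harmonic case. For $a\ge0$ and $0\le s\le S$,*
$$\langle(d(u,v)-a)_+\rangle_s\le\langle(d(u,v)-a)_+\rangle_0+s\Bigl(C\sqrt\delta+\varkappa+\frac{\langle d(u,v)\rangle_S}S\Bigr).$$
*The constant $C$ depends only on $\ell$.*

*Proof.* Let $m$ be the smooth harmonic metric with the boundary values of $v$. Comparing $m$ with its translates in $\theta$, we get $|\partial_\theta m|\le\ell+\delta$ by the maximum principle. On the other hand, $\langle|\partial_\theta m|^2\rangle_s\ge\ell^2$.

The Hopf differential is holomorphic, so $\langle|\partial_sm|^2-|\partial_\theta m|^2\rangle_s$ is constant. The energy of $m$ is at most that of $v$. These facts give $\langle|\partial_sm|^2\rangle_s\le|F|^2+C\delta$ for every $s$. Consequently
$$\langle d^2(m,y)\rangle_s\le s^2(|F|^2+C\delta).$$
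Since $B_F(m)$ is superharmonic, $\langle B_F(m)-B_F(y)\rangle_s\ge s|F|^2$. By (2.4), $\langle d^2(m,v)\rangle_s\le C\delta s^2$.

Finally, the function $\langle(d(u,m)-a)_+\rangle_s$ has second derivative at least $-\langle|\mathcal K(u)|\rangle_s$. The Green function of $[0,S]$ with pole at $s$ is at most $s$. The claim follows. ∎

### 6.2 Projection to a convex subset

**Lemma 6.2.** *Let $\mathcal C$ be $Y$ or $\mathcal P$, embedded isometrically and equivariantly in a complete CAT(0) space. Let $u'$ be an adapted, locally Lipschitz, equivariant map to that space. Suppose that on every holomorphic disc, $d(u',v)$ is subharmonic for every harmonic map $v$ to $\mathcal C$. Then the nearest point projection $u$ of $u'$ to $\mathcal C$ is adapted and pluri-harmonic.*

*Proof.* Put $r=d(u',\mathcal C)$. On a disc, let $v$ be harmonic with the boundary values of $u$. Then $d(u',v)\ge r$, with equality on the boundary. So $r$ satisfies the sub-mean inequality, and is plurisubharmonic on $U$.

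Since $r=o(s_i)$, it is constant by Lemma 2.3. Thus $u$ is adapted. The maximum principle now gives $d(u',v)\le r$, and the uniqueness of the nearest point gives $v=u$. ∎

### 6.3 The stable case

**Proposition 6.3.** *Let $L_*$ be normalized, with $Q=0$. Suppose that $L_*^{\mathfrak u}$ is stable and that every escaping sequence is tight. Then $L_*$ has an adapted pluri-harmonic metric.*

*Proof.* Take $\epsilon_k\to0$, and let $R_k\to\infty$ sufficiently fast. Let $u_k$ be the harmonic metrics of Subsection 5.4. By Corollary 5.6, $\int_{t\le R_k}|\Phi(u_k)|^2\to0$. If $n=1$, then $\Phi(u_k)=0$.

*Step 1: growth.* Consider the discs in the direction $i$ whose other coordinates $z'$ lie in a fixed compact set away from the other components of $D$. Take $S=R_k/2$.

The integral of $\varkappa$ over $z'$ is at most $C\int_{t\le R_k}|\Phi(u_k)|$, which tends to zero. By (5.5) and Proposition 5.5, the integral of $\langle d(u_k,v)\rangle_S/S$ also tends to zero. Apply Lemma 6.1 starting from a height $s'\in[0,1]$, and average over $s'$. For all $\delta>0$, $a_k\ge0$ and $s\ge1$, we get
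$$\int\langle(d(u_k,o[sF^i])-a_k)_+\rangle_s\,dz'\le\int\!\!\int_0^1\langle(d(u_k,o)-a_k)_+\rangle_{s'}\,ds'dz'+C_\delta+\delta s+o(1). \tag{6.1}$$
Here $o(1)$ refers to $k\to\infty$, locally uniformly in $s$.

*Step 2: compactness of the distance functions.* Choose a compact set $K\subset\widetilde U$ containing, for each chart, a lift of $\{0\le s_i\le1,\ 0\le\theta_i\le2\pi,\ |z''|\le1\}$. Put
$$a_k=\max_Kd(u_k,o),\qquad g_k=d(u_k,o)-a_k.$$
Apply (6.1) to one variable after another, and use $|g_k\circ\gamma-g_k|\le d(o,\gamma o)$. We find that $(g_k)_+$ is bounded in $L^1_{\rm loc}(\widetilde U)$.

The $g_k$ are subharmonic for metrics converging to $\omega$, and $\max_Kg_k=0$. So they are locally uniformly bounded above, and a subsequence converges in $L^1_{\rm loc}$ to a function $g$. Since $dd^cg_k\ge-C|\Phi(u_k)|\,\omega$ locally, $g$ is plurisubharmonic.

For a cut-off function $\zeta\ge0$,
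$$2\int\zeta|du_k|^2\le\int\bigl(d^2(u_k,o)-a_k^2\bigr)\Delta\zeta\le C(1+a_k).$$
Thus the local Lipschitz constants of $u_k$ are $O(\sqrt{1+a_k})$.

*Step 3: the $a_k$ are bounded.* Otherwise we may assume $a_k\to\infty$. Then $y_k=u_k(x_0)$ is an escaping sequence. Let $\beta$ and $\kappa_i$ be as in Subsection 3.1. By (2.2), locally uniformly in $x$,
$$\lim_{\mathfrak u}\bigl(d(u_k(x),y)-d(u_k(x),o)\bigr)=-\beta(y).$$
Hence $g$ has additive periods. Also, (6.1) gives
$$\int\langle(g-\beta(o[sF^i]))_+\rangle_s\,dz'\le C_\delta+\delta s$$
for almost all $s$. The sub-mean inequality on balls of fixed radius in $(w_i,z')$ gives $g\le\kappa_is_i+o(s_i)$.

By Lemma 2.3, $\sum\nu_i\kappa_i\ge0$. By Lemma 3.2 and the stability of $L_*^{\mathfrak u}$, this sum is negative. This is a contradiction.

*Step 4: the limit.* The $u_k$ are now locally bounded and equi-Lipschitz. Let $u'$ be their limit in the metric ultrapower of $Y$, which is a complete CAT(0) space.

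Let $\varphi(w)$ be a holomorphic disc in a coordinate neighbourhood, and let $v(w)$ be a harmonic map to $Y$. For small translations $z$, Corollary 4.2 gives
$$\Delta_w\,d\bigl(u_k(\varphi(w)+z),v(w)\bigr)\ge-C|\Phi(u_k)|.$$
The right side tends to zero in $L^2_{\rm loc}(dw\,dz)$. The limit function is continuous, so it is subharmonic in $w$ for every $z$, including $z=0$.

In particular, $d(u',y)$ is plurisubharmonic for $y\in Y$. So (6.1) and the sub-mean inequality give $d(u',o[s_iF^i])=o(s_i)$. Lemma 6.2 finishes the proof. ∎

### 6.4 The polystable case

**Theorem 6.4.** *If $L$ has a gap, condition (1) of Theorem 1.1 implies condition (2).*

*Proof.* Decompose $L_*^{\mathfrak u}=\bigoplus V_j$ by Proposition 3.4. Theorem 1.4 and the Hodge index theorem give
$$Q(V_j)\le(\dim V_j)^{-1}\int_X\operatorname{par-c}_1(V_j)^2\,\omega^{n-2}\le0.$$
The $Q(V_j)$ add up to zero. Hence $Q(V_j)=0$ and $\operatorname{par-c}_1(V_j)=0$. For $n=1$ the latter is just $\deg V_j=0$.

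Proposition 6.3 gives a metric for the normalization of $V_j$. Multiplying it by $e^{2g}$, with $g$ from Lemma 2.3(a), we restore the character and the weights. The orthogonal sum is an adapted pluri-harmonic metric of $L_*^{\mathfrak u}$. Apply Lemma 6.2 to $\mathcal P(M)\subset\mathcal P(M^{\mathfrak u})$. ∎

## 7 The converse and uniqueness

In this section we do not assume a gap. Let $h$ be an adapted pluri-harmonic metric.

### 7.1 Tameness and the characteristic numbers

**Proposition 7.1.** *The metric $h$ is log-Lipschitz, $\operatorname{par-c}_1(L_*)=0$, and $Q=0$.*

*Proof.* Let $\xi$ be a small translation in the coordinates $(w,z'')$. The function $d(h(x+\xi),h(x))$ is plurisubharmonic and periodic in $\theta$. It is $o(s_i)$ on each coordinate disc. By the maximum principle, applied to one variable at a time, it is bounded by its maximum on $\{s=0\}$. That maximum is at most $C|\xi|$, which proves the first claim.

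Lemma 2.3(b), applied to $\pm\tau(\log h)$, gives $\operatorname{par-c}_1(L_*)=0$. So we may normalize $L_*$ and assume that $h$ takes values in $Y$.

Adaptedness and the Lipschitz bound show that $d(h,u_0)=o(R)$ where at most one index is deep, and that $d(h,u_0)\le CR$ on $\Omega$. Hence $\int_{\Omega'}d(h,u_0)\le C\epsilon^2R$.

Consider a good disc in the direction $i$. Take the curve $y(\theta_i)$ from the proof of Lemma 5.1, with $\delta=\epsilon^4$. If another index $j$ is deep, replace it by $y(\theta_i)[s_jF^j]$. Put $v=y[s_iF^i]$. Then $d(h,v)=o(R)$ at $s_i=0$, uniformly in the disc.

Apply Lemma 6.1, and let $S\to\infty$ using adaptedness. Both maps are Lipschitz in $\theta_i$, so we get $d(h,v)\le C\epsilon^2R$ for $s_i\le4R$.

Now compare $h$ with the map which equals $v$ for $\epsilon^2R\le s_i\le(4-\epsilon^2)R$, and interpolates geodesically to the boundary values of $h$ at both ends. The interpolations have bounded speed. Since $h$ minimizes energy on the disc, we obtain $\mathcal E_i(h)\le C\epsilon^2R$.

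By Lemma 5.2, $h$ satisfies the hypotheses of Proposition 5.4. The integral there vanishes by Lemma 2.2. So $Q=O(\sqrt\epsilon)$ for every small $\epsilon$. ∎

### 7.2 Polystability and uniqueness

**Lemma 7.2.** *Let $h,h'$ be harmonic maps from a Euclidean ball to $\mathcal P$, at constant distance. Then the spectral submodules of $h^{-1}h'$ are constant.*

*Proof.* Put $X=\log(h^{-1}h')$, $S_t=e^{t\arctan X}$ and $v_t=S_t^*hS_t$ for $t\in\mathbb R$.

First consider arbitrary smooth $h,h'$, with norms taken with respect to $h$. We write the calculation in an eigenbasis of $X$, with $x=x_a-x_b$ a difference of eigenvalues. In general, the sums are integrals for the joint spectral measure of left and right multiplication by $X$ on $L^2(M)$.

Put $E=h^{-1}dh$ and $E'=e^{X/2}(h'^{-1}dh')e^{-X/2}$, so that $\|E\|=2|dh|$ and $\|E'\|=2|dh'|$. Differentiating $h'=he^X$ gives
$$(dX)^*_{ab}=\frac{x}{2\sinh(x/2)}E'_{ab}-\frac{x}{1-e^{-x}}E_{ab}.$$
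If both maps are harmonic, pairing the difference of their equations with $X$ gives the identity (compare [S1])
$$\tfrac12\Delta\tau(X^2)=\sum\frac{e^x-1}x|dX_{ab}|^2\ge\sum\frac{|dX_{ab}|^2}{1+|x|}.$$
The divided differences of $e^{t\arctan}$ are at most $C_t/(1+|x|)$. Therefore
$$|dv_t|\le|dh|+C_t\|dS_t\|,\qquad\|dS_t\|\le C_t(|dh|+|dh'|).$$
In the harmonic case, we also have $\|dS_t\|^2\le C_t\Delta d^2(h,h')$. The first two inequalities show that $(h,h')\mapsto v_t$ is Lipschitz on bounded pairs. By continuity in measure, it is Lipschitz on $\mathcal P^2$.

Now approximate the given maps on a smaller ball by smooth harmonic maps $h_j,h'_j$, using Corollary 4.2. The non-negative functions $\Delta d^2(h_j,h_j')$ tend to zero in $L^1_{\rm loc}$. It follows that $v_t$ is locally Lipschitz, with a constant independent of $t$.

So the geodesic lines $t\mapsto v_t$ at different points stay at bounded distance. By Lemma 2.1, the filtrations of $\arctan X$ and of $-\arctan X$ are constant. ∎

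**Proposition 7.3.** *$L_*$ is polystable, and the uniqueness statement of Theorem 1.1 holds.*

*Proof.* Suppose first that $L=W\oplus W'$ is a flat $h$-orthogonal decomposition. The reflection in $W$ fixes every value of $h$. By adaptedness and Lemma 2.1, it preserves each $F^i$. So such a decomposition splits the filtrations.

Let $W$ be any sub-local system, and let $G$ be the filtration with weight $-1$ on $W$ and weight $0$ on the quotient. The function $-B_G(h)$ is plurisubharmonic, with additive periods and slopes $\operatorname{wt}(F^i|W)$. Lemma 2.3 gives $\deg W\le0$.

If $\deg W=0$, then $B_G(h)$ is pluri-harmonic. On a disc, let $v$ be harmonic with the boundary values of $h[G]$. The maximum principle gives $d(v,h)\le|G|$ and $B_G(v)\ge B_G(h)+|G|^2$. By (2.4), $v=h[G]$.

Thus $h[G]$ is pluri-harmonic, at constant distance from $h$. By Lemma 7.2, the orthogonal complement of $W$ is flat. The filtrations split, so the complement has degree zero. Hence $L_*$ is polystable.

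If $h'$ is another adapted pluri-harmonic metric, $d(h,h')$ is constant by Lemma 2.3. By Lemma 7.2, $h^{-1}h'$ is flat, and its spectral decomposition splits the filtrations. If $L_*$ is stable, it is a scalar. ∎

## 8 Complements

### 8.1 The case $D=\emptyset$

Blow up a point $x$, and give the exceptional divisor zero weights. If $n=1$, use $x$ itself as the divisor. All degrees vanish, for any Kähler class.

An adapted pluri-harmonic metric $h$ on $X-\{x\}$ extends over $x$. Indeed, on a ball around $x$, let $v$ be the Euclidean harmonic map with the boundary values of $h$. Then $d(h,v)$ is subharmonic off $x$ and is $o(-\log|z|)$, so it vanishes. The same argument applies on discs through $x$. Thus Theorem 1.1 holds for $D=\emptyset$ as well.

### 8.2 Finite rank

Let $M=M_r(\mathbb C)$. Then $\mathcal P$ is the space of all hermitian metrics, and pluri-harmonic maps are smooth. The log-Lipschitz bound of Proposition 7.1 bounds the Higgs field in a logarithmic frame, so the harmonic bundle is tame.

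By the norm estimates of [S2, M2], our adaptedness is equivalent to adaptedness to the regular filtered $\lambda$-flat sheaf attached to $L_*$ in [M1, Section 6]. That construction preserves stability and the characteristic numbers. So Theorem 1.1 contains [M1, Theorem 1.1] for $\lambda\ne0$.

### 8.3 Proof of Proposition 1.2

Let $M=\bigotimes_{j\ge1}M_2(\mathbb C)$. Let $Z_j$ be $\operatorname{diag}(1,-1)$ in the $j$-th factor, and let $P_j$ exchange the factors $j$ and $j+1$. Let $E$ be $\begin{pmatrix}0&1\\1&0\end{pmatrix}$ in the first factor. Put
$$a=\exp\Bigl(\sqrt{-1}\sum3^{-j}Z_j\Bigr),\qquad b=\exp\Bigl(\sqrt{-1}\sum3^{-j}P_j\Bigr),\qquad c=e^{-Z_1}Ee^{Z_1}.$$
The unitary $a$ generates the maximal abelian algebra $L^\infty(\{\pm1\}^{\mathbb N})$. A function commuting with $b$ is invariant under all finite permutations, so it is constant by the Hewitt–Savage law. Thus only scalars commute with both $a$ and $b$.

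Let $X$ be a curve of genus three. Map $\pi_1(X)$ onto the free group of rank three, and send the generators to $a,b,c$. Let $D$ be a point, with weight zero. A submodule invariant under a unitary of $M$ reduces it, so $L_*$ has no proper sub-local system and is stable.

Put $X_k=Z_1+\dots+Z_k$ and $y_k=e^{2X_k}$. The operator $X_k$ commutes with $a$, and with $P_j$ for $j\ne k$. Also $e^{X_k}ce^{-X_k}=E$. Hence $\operatorname{disp}(y_k)=O(3^{-k})$, while $d(y_k,o)=\sqrt k$.

Suppose that $h$ is adapted and pluri-harmonic. It is bounded near $D$, by the maximum principle. So $g_k=d^2(h,y_k)$ satisfies $\Delta g_k\ge2|dh|^2$ on $\widetilde X$. Moreover, $g_k\circ\gamma-g_k\to0$ locally uniformly for each $\gamma$.

Choose a compactly supported smooth $\zeta\ge0$ whose translates under $\pi_1(X)$ add up to $1$. The translates of $\Delta\zeta$ add up to $0$, so
$$2\int\zeta|dh|^2\le\int g_k\Delta\zeta\longrightarrow0.$$
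Thus $h$ is a constant invariant metric. It commutes with $a$ and $b$, so it is a scalar. But $c$ is not unitary, which is a contradiction. ∎
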